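\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{cors}[dfs]{Corollary}
\newtheorem{rems}[dfs]{Remark}

\newcommand{\T}{\mathrm{T}(A)}
\newcommand{\Aff}{\mathrm{Aff}(\mathrm{T}(A))}
\newcommand{\SAff}{\mathrm{SAff}(\mathrm{T}(A))}
\newcommand{\AK}{A \otimes \mathcal{K}}
\newcommand{\M}{\mathrm{M}}

\title{Ranks of operators without the Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital simple separable infinite-dimensional C$^*$-algebra with a tracial state. We give an elementary proof that its rank functions approximate every nonnegative continuous affine function on the trace simplex and that, under strict comparison, every strictly positive lower semicontinuous affine function is a rank. This contains the main theorem of Dadarlat and Toms on ranks of operators. For the approximation we follow a recent idea of Thiel, but need neither Glimm's lemma nor the Cuntz--Pedersen theorem. For the exact realization we write down the required operator as an infinite matrix, so that the theory of the Cuntz semigroup is not needed.
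\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{intro}

In a $\mathrm{II}_1$ factor, every number between $0$ and $1$ is the trace of a projection. A simple C$^*$-algebra may have many traces and no nontrivial projections, so the corresponding question is asked of positive operators, and the size of an operator is a function on the traces. Dadarlat and Toms \cite{DT} determined which functions occur for a large class of algebras, with consequences for $\mathcal{Z}$-stability and classification. The purpose of this note is to prove their theorem with very little machinery.

Let $A$ be a unital C$^*$-algebra with tracial state space $\T$, and extend each $\tau \in \T$ to $\AK$ using the unnormalized trace on the compact operators $\mathcal{K}$. The {\it rank function} $\iota(a)$ of a positive element $a \in \AK$ is given by
\[
\iota(a)(\tau) = d_\tau(a) = \lim_{n \to \infty} \tau(a^{1/n}), \quad \tau \in \T.
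\]
We write $\Aff$ for the continuous real affine functions on $\T$. We write $\SAff$ for the pointwise suprema of increasing sequences of bounded, strictly positive, lower semicontinuous affine functions. For simple $A$, the rank function of a nonzero element lies in $\SAff$, and one asks about the converse:

\vspace{2mm}
\begin{center}
Which members of $\SAff$ are rank functions?
\end{center}
\vspace{2mm}

\begin{thms}\label{main}
Let $A$ be a unital simple separable infinite-dimensional C$^*$-algebra with $\T \neq \emptyset$.
\begin{enumerate}
\item[(a)] Every nonnegative function in $\Aff$ is a uniform limit of rank functions.
\item[(b)] If $A$ has strict comparison of positive elements, then the rank functions of the nonzero positive elements of $\AK$ are exactly the members of $\SAff$.
\end{enumerate}
\end{thms}

\noindent
The following comments place the theorem and its proof among earlier work.
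\begin{itemize}
\item[$\bullet$] Theorem \ref{main} contains \cite[Theorem 1.1]{DT}. There, (b) is proved under any one of three further hypotheses, and (a) under the second or third:
\begin{enumerate}
\item[(i)] the extreme boundary of $\T$ is compact and finite-dimensional;
\item[(ii)] that boundary is compact, and for every $n$ some rank function takes all its values in $[1/(n+1),1/n]$;
\item[(iii)] half of any finite-valued rank function is a uniform limit of rank functions.
\end{enumerate}
The words ``nonnegative'' in (a) and ``nonzero'' in (b) are implicit in \cite{DT}.

\item[$\bullet$] It is already known that (i)--(iii) can be dropped. Thiel \cite[Theorem 2.3]{T26} recently proved (a) in general, and (b) follows from (a) by taking suprema in the Cuntz semigroup, as in \cite[Theorem 2.5]{BT}; see also the introduction of \cite{EHSSTW}. This is the shortest earlier proof known to us. Its central idea is to represent an affine function by the traces of an element of small rank and then round the spectrum of that element to integers. We use this idea too, and it is Thiel's: Lemma \ref{round} is a form of \cite[Lemma 2.2]{T26}, and the trace identity in Lemma \ref{dense} is that of \cite[Lemma 2.1]{T26}.

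\item[$\bullet$] The simplification consists in removing the three substantial theorems on which that proof rests. The main one is the theorem of Coward, Elliott and Ivanescu \cite{CEI} that increasing sequences in the Cuntz semigroup have suprema, together with the fact that $d_\tau$ preserves them. We observe that rounding delivers each approximant together with a cut-down of nearly the same rank. Strict comparison links these cut-downs by exact equations, and then a single formula, (\ref{entries}) below, gives the operator we want. The other two are Glimm's lemma \cite[Proposition 3.10]{RR}, which we replace by the rank inequality for a product, and the Cuntz--Pedersen representation of affine functions by positive elements (\cite{CP}, \cite[Corollary 3.10]{BPT}), which we replace by one separation argument that also takes care of the small rank. Beyond textbook material, we quote only the perturbation lemma recorded as Lemma \ref{KR}, which the route through \cite{CEI} also needs.

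\item[$\bullet$] Strict comparison is used once. It can be replaced by stable rank one \cite{T20}; we do not address whether it can be omitted altogether.
\end{itemize}

Section \ref{prelim} lists the standard facts we use. Section \ref{rankfunc} places a rank function between two given affine functions, and Section \ref{matrix} constructs the infinite matrix. Theorem \ref{main} is proved in Section \ref{mainproof}, and Section \ref{apps} returns to conditions (ii) and (iii).

\section{Preliminaries}\label{prelim}

From now on $A$ is as in Theorem \ref{main}. Finite rectangular matrices over $A$ are regarded as elements of $\AK$, and inequalities between functions on $\T$ are meant at every point.

For arbitrary $x \in \AK$ put $d_\tau(x) = d_\tau(x^*x)$. This is the trace of the support projection of $x$ in $\pi_\tau(A)'' \,\overline{\otimes}\, B(\ell^2)$, and it has the familiar properties of matrix rank:
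\begin{enumerate}
\item[(R1)] $d_\tau(xy) \leq \min\{d_\tau(x), d_\tau(y)\}$, and $d_\tau(\lambda x) = d_\tau(x)$ for scalars $\lambda \neq 0$;
\item[(R2)] $d_\tau$ is additive on orthogonal positive elements, and $d_\tau \leq 1$ on $A$;
\item[(R3)] $d_\tau(a) \leq \liminf_n d_\tau(a_n)$ if $a_n \geq 0$ and $a_n \to a$ in norm.
\end{enumerate}
If $b \in A_+$ and $\mu_\tau$ is its spectral measure with respect to $\tau$, then $\tau(b) = \int t \, d\mu_\tau(t)$ and $d_\tau((b-s)_+) = \mu_\tau((s,\infty))$ for $s \geq 0$.

Since $A$ is simple and unital, its tracial states are faithful, and for nonzero $z \in A$ we can write $1 = \sum_j x_j z v_j$ as a finite sum. Hence $yAz \neq 0$ whenever $y \neq 0$. Moreover, $c = \sum_j v_j^* z^* z v_j$ is invertible, because $1 \leq \| \sum_j x_j x_j^* \| \, c$. With $y_j = v_j c^{-1/2}$ we get
\begin{equation}\label{full}
\sum_j y_j^* z^* z y_j = 1.
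\end{equation}

\begin{dfs}
For positive $a,b \in \AK$, write $a \precsim b$ if $a$ is a norm limit of elements $vbv^*$ with $v \in \AK$. The algebra $A$ has strict comparison if $a \precsim b$ holds whenever $d_\tau(a) < d_\tau(b)$ for all those $\tau \in \T$ at which $d_\tau(b)$ is finite.
\end{dfs}

\begin{lms}[{\cite[Lemma 2.2]{KR}}]\label{KR}
If $a,c$ are positive elements of a C$^*$-algebra and $\|a-c\| < \epsilon$, then $(a-\epsilon)_+ = xcx^*$ for some element $x$ of the algebra.
\end{lms}

\begin{lms}\label{affine}
Every $f \in \SAff$ is the supremum of a sequence $0 < f_1 < f_2 < \cdots$ in $\Aff$.
\end{lms}

\begin{proof}
A lower semicontinuous affine function from a compact convex set to $(-\infty,\infty]$ is the pointwise limit of an increasing net of continuous affine functions \cite[Corollary I.1.4]{Alf}. As $\T$ is second countable, we may take the net for $f$ to be a sequence $(g_n)$. By compactness $g_n > 0$ for all large $n$. Discard the other terms and put $f_n = \frac{n}{n+1} g_n$.
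\end{proof}

\section{Rank functions between affine functions}\label{rankfunc}

The first lemma is well known.

\begin{lms}\label{small}
For each $n \geq 1$ there is a nonzero $z \in A$ with $d_\tau(z) \leq 1/n$ for all $\tau \in \T$.
\end{lms}

\begin{proof}
A maximal abelian $*$-subalgebra of $A$ is infinite-dimensional. (Otherwise its minimal projections $p_i$ would sum to $1$ and satisfy $\dim p_i A p_j \leq 1$.) It therefore contains nonzero, mutually orthogonal positive elements $e_1,\ldots,e_n$. By simplicity we can choose $x_1,\ldots,x_{n-1} \in A$, one after another, so that
\[
z = e_1 x_1 e_2 x_2 \cdots x_{n-1} e_n \neq 0.
\]
By (R1) and (R2), $n \, d_\tau(z) \leq \sum_i d_\tau(e_i) \leq 1$.
\end{proof}

\begin{lms}\label{dense}
Let $z \in A$ be nonzero. Every nonnegative $g \in \Aff$ is a uniform limit of functions $\tau \mapsto \tau(zaz^*)$ with $a \in A_+$.
\end{lms}

\begin{proof}
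These functions form a convex cone. By the Hahn--Banach theorem it suffices to show that $\Lambda(g) \geq 0$ whenever $\Lambda$ is a bounded functional on $\Aff$ which is nonnegative on the cone.

Represent $\Lambda$ by a signed measure on $\T$, and take the barycentres of its normalized positive and negative parts. This gives $\alpha,\beta \geq 0$ and $\sigma,\rho \in \T$ such that $\Lambda(f) = \alpha f(\sigma) - \beta f(\rho)$ for all $f \in \Aff$. The functional $\phi = \alpha\sigma - \beta\rho$ on $A$ is tracial, and it is nonnegative on $zA_+z^*$. For $a \in A_+$, (\ref{full}) gives
\[
\phi(a) = \sum_j \phi\big(a^{1/2} y_j^* z^* z y_j a^{1/2}\big) = \sum_j \phi\big(z y_j a y_j^* z^*\big) \geq 0.
\]
So $\phi = \gamma\tau$ for some $\tau \in \T$, where $\gamma = \alpha - \beta \geq 0$. Since $\alpha\sigma = \beta\rho + \gamma\tau$ and $g$ is affine, $\Lambda(g) = \gamma g(\tau) \geq 0$.
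\end{proof}

The next lemma is Thiel's rounding \cite[Lemma 2.2]{T26}. We round up rather than down, so that rounding down appears as the cut-down $(r-1)_+$.

\begin{lms}\label{round}
Let $b \in A_+$, let $N > \|b\|$ be an integer, and put
\[
r = b \oplus (b-1)_+ \oplus \cdots \oplus (b-N+1)_+ \in \M_N(A).
\]
Then, for all $\tau \in \T$,
\[
\tau(b) - d_\tau(b) \leq d_\tau((r-1)_+) \leq d_\tau(r) \leq \tau(b) + d_\tau(b).
\]
\end{lms}

\begin{proof}
We have $d_\tau(r) = \sum_{j=0}^{N-1} \mu_\tau((j,\infty)) = \int \lceil t \rceil \, d\mu_\tau(t)$. Integrating $t \leq \lceil t \rceil \leq t + \chi_{(0,\infty)}(t)$ gives $\tau(b) \leq d_\tau(r) \leq \tau(b) + d_\tau(b)$. The nonzero summands of $(r-1)_+$ are those of $r$ with the first one removed, so $d_\tau((r-1)_+) = d_\tau(r) - d_\tau(b)$.
\end{proof}

\begin{props}\label{between}
Let $g,g' \in \Aff$ satisfy $0 \leq g < g'$. There is a positive element $r$ of some $\M_N(A)$ such that
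\[
g < \iota((r-1)_+) \leq \iota(r) < g'.
\]
\end{props}

\begin{proof}
Put $m = (g+g')/2$, and choose $n$ with $4/n < \min(g'-g)$. Take $z$ from Lemma \ref{small}. By Lemma \ref{dense} there is $b = zaz^* \geq 0$ with $|\tau(b) - m(\tau)| < 1/n$ for all $\tau$, and $d_\tau(b) \leq 1/n$ by (R1). If $r$ is as in Lemma \ref{round}, then $\iota((r-1)_+)$ and $\iota(r)$ both lie within $2/n$ of $m$, hence strictly between $g$ and $g'$.
\end{proof}

\section{An infinite matrix with prescribed rank}\label{matrix}

We build a positive block matrix whose $n$th diagonal block is a multiple of a given element $k_n$, and whose $n$th upper left corner factors through $k_n$. The first property bounds its rank from below and the second bounds it from above.

\begin{lms}\label{gram}
For $n \geq 1$, let $k_n \in \M_{N_n}(A)$ be positive, and let $u_n$ be an $N_n \times N_{n+1}$ matrix over $A$ such that
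\begin{equation}\label{link}
k_n = u_n k_{n+1} u_n^*.
\end{equation}
Then there is a positive $h \in \AK$ with $\iota(h) = \sup_n \iota(k_n)$.
\end{lms}

\begin{proof}
Choose $t_i > 0$ with $t_i^2 \|k_i\| \leq 4^{-i}$. For $i \leq n$ put $w_{i,n} = t_i u_i u_{i+1} \cdots u_{n-1}$, the empty product being the identity matrix. Define the $N_i \times N_j$ matrix
\begin{equation}\label{entries}
h_{ij} = w_{i,n} \, k_n \, w_{j,n}^*, \qquad n \geq \max\{i,j\}.
\end{equation}
By (\ref{link}) this does not depend on $n$. In particular $h_{ii} = t_i^2 k_i$, so $\|w_{i,n} k_n^{1/2}\| = \|h_{ii}\|^{1/2} \leq 2^{-i}$, and therefore $\|h_{ij}\| \leq 2^{-i-j}$. These bounds are summable. Thus the block matrix $h = (h_{ij})_{i,j \geq 1}$ belongs to $\AK$, and it is the norm limit of its corners
\[
(h_{ij})_{i,j \leq n} = W_n k_n W_n^*,
\]
where $W_n$ is the column with blocks $w_{1,n},\ldots,w_{n,n}$. It follows that $h \geq 0$ and, by (R1) and (R3), that $d_\tau(h) \leq \sup_n d_\tau(k_n)$. On the other hand, $t_n^2 k_n$ is a diagonal block of $h$, so $d_\tau(k_n) \leq d_\tau(h)$ for every $n$ by (R1).
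\end{proof}

\begin{rems}
{\rm The existence of such an $h$ is a special case of \cite{CEI}, where suprema are obtained from inductive limits of Hilbert modules. One can think of $h$ as the Gram matrix of a generating sequence for such a limit. Writing its entries down directly makes it unnecessary to construct the module or to embed it in $\ell^2(A)$.}
\end{rems}

\section{The proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}[Proof of (a)]
Given $g \geq 0$ in $\Aff$ and $\epsilon > 0$, apply Proposition \ref{between} with $g' = g + \epsilon$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $f \in \SAff$, and choose $(f_n)$ as in Lemma \ref{affine}. Proposition \ref{between} provides positive elements $r_n \in \M_{N_n}(A)$ such that, with $k_n = (r_n - 1)_+$,
\begin{equation}\label{ladder}
f_n < \iota(k_n) \leq \iota(r_n) < f_{n+1}.
\end{equation}
Then $\iota(r_n) < \iota(k_{n+1})$, so strict comparison gives $v_n \in \AK$ with $\|r_n - v_n k_{n+1} v_n^*\| < 1$. By Lemma \ref{KR} there is $u_n \in \AK$ with
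\[
k_n = (r_n - 1)_+ = u_n k_{n+1} u_n^*.
\]
This equation persists if we replace $u_n$ by its upper left $N_n \times N_{n+1}$ corner. Lemma \ref{gram} and (\ref{ladder}) now give a positive $h \in \AK$ with
\[
\iota(h) = \sup_n \iota(k_n) = f,
\]
and $h \neq 0$ because $f > 0$.

Conversely, let $h \in \AK$ be positive and nonzero, with upper left corners $h_n \in \M_n(A)$. By (R1) and (R3), $\iota(h_n)$ increases to $\iota(h)$. Each $\iota(h_n)$ is bounded, affine and lower semicontinuous. It is strictly positive once $h_n \neq 0$, since the traces are faithful. Hence $\iota(h) \in \SAff$.
\end{proof}

\section{An application}\label{apps}

Direct sums extend part (a) to discontinuous functions, still with no comparison hypothesis.

\begin{cors}\label{lsc}
Let $A$ be as in Theorem \ref{main}. For each $f \in \SAff$ and $\epsilon > 0$ there is a positive $h \in \AK$ with $f \leq \iota(h) \leq f + \epsilon$.
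\end{cors}

\begin{proof}
Take $(f_n)$ from Lemma \ref{affine}, and put $f_0 = 0$ and $g_n = f_n - f_{n-1}$. By Proposition \ref{between} there are positive matrices $r_n$ over $A$ with $g_n < \iota(r_n) < g_n + 2^{-n}\epsilon$. Rescale them so that $\|r_n\| \to 0$, and let $h = \bigoplus_n r_n$. By (R1)--(R3), $\iota(h) = \sum_n \iota(r_n)$, while $f = \sum_n g_n$.
\end{proof}

Taking $f$ to be half of a nonzero rank function shows that condition (iii) of Section \ref{intro} always holds. So does the requirement on ranks in condition (ii), by Proposition \ref{between} applied to the constants $1/(n+1)$ and $1/n$.

\end{document}
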